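# Locally skew fibrations are skew: a proof by the intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison proved that a locally skew fibration of $\mathbb R^n$ by affine $k$-planes is globally skew and continuous at infinity. We prove both statements, in all dimensions and under a weaker hypothesis, by applying the intermediate value theorem to the distance from a fixed point to the fibers. We also give short derivations of his results on transverse subspaces and on completion to great sphere fibrations.

## 1. Introduction

Let $1\le k<n$. A *fibration* of $\mathbb R^n$ is a partition into affine $k$-planes, called *fibers*, such that the direction $\pi(x)$ of the fiber $F_x=x+\pi(x)$ through $x$ depends continuously on $x$. The map $\pi$ may take values in the oriented or the unoriented Grassmannian.

The fiber $F_x$ is *parallel* to a unit vector $\ell$ if $\ell\in\pi(x)$. Two distinct fibers are *skew* if no unit vector is parallel to both. The fibration is *skew* if any two distinct fibers are skew. It is *locally skew* if each point has a neighborhood such that any two distinct fibers meeting it are skew.

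We reprove the central result of Harrison's paper *Skew and sphere fibrations*.

**Main Theorem** (Harrison [H3, Theorems 1.2 and 4.2]). *A locally skew fibration of $\mathbb R^n$ is skew. It is also continuous at infinity: if $F_p$ is parallel to $\ell$, $|x_i|\to\infty$ and $x_i/|x_i|\to\ell$, then $\pi(x_i)\to\pi(p)$.*

### Previous proofs

For lines in $\mathbb R^3$, Salvai [S] proved that smooth nondegenerate fibrations are skew. Becker and Geiges [BG, Lemma 2] gave a short proof by winding numbers in a transverse plane, assuming nondegeneracy at just one point of the fiber in question. Harrison proved continuity at infinity for skew line fibrations of $\mathbb R^3$ in [H1], and for certain directions of nonskew ones in [H2].

For general $k$ and $n$, the only proof I know is that of [H3]. It has three stages.

1. Invariance of domain is applied to the unit sphere bundle of the fibration. This shows that the directions of fibers form an open subset of $S^{n-1}$, on which the fiber depends continuously.
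2. A family of lines in nearby fibers is parametrized, sliced by hyperplanes and radially projected, with a uniform estimate on the result.
3. A degree-type argument, in which the image of a boundary sphere encloses a ball, shows that these lines fill a truncated cone.

### What is new

Section 2 replaces all three stages with the intermediate value theorem on a segment and the choice of a convergent subsequence. It uses no algebraic topology, charts or bundle structure, and it relies on no earlier result about fibrations. It also needs less than local skewness: it suffices that one fiber be isolated among the fibers parallel to one vector.

The proof of the Main Theorem is complete in Section 2. Sections 3 and 4 recover its consequences in [H3], namely Corollary 4.3, Theorem 1.3, Corollary 1.4 and Theorem 5.3. They also give a criterion, valid in all dimensions, for completing a skew fibration to a great sphere fibration. The classification theorems of [H3, §3] and the applications of [H3, §6] are not treated here.

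The nearest-point map, the linearization of fibers and the use of limiting great spheres all appear in [H3].

## 2. Proof of the Main Theorem

**Theorem 1.** *In any fibration, let $P=F_p$ be parallel to the unit vector $\ell$. Suppose that some neighborhood of $p$ meets no other fiber parallel to $\ell$. Then:*

*(a) if $|x_i|\to\infty$ and $x_i/|x_i|\to\ell$, then $\operatorname{dist}(p,F_{x_i})\to0$ and $\pi(x_i)\to\pi(p)$;*

*(b) $P$ is the only fiber parallel to $\ell$.*

*Proof.* Translate so that $p=0$; this does not affect the conditions on $x_i$. Let $v(x)$ be the point of $F_x$ nearest to the origin, that is, the orthogonal projection of $x$ onto $\pi(x)^\perp$. The map $v$ is continuous, is constant on fibers, and vanishes exactly on $P$.

(a) Suppose that $v(x_i)\not\to0$. After passing to a subsequence, $|v(x_i)|\ge r$ for some $r>0$. Take $r$ so small that the closed ball of radius $r$ about $0$ lies in the given neighborhood.

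Put $t_i=|x_i|$. Since $v(t_i\ell)=0$, the intermediate value theorem gives a point $z_i$ on the segment from $t_i\ell$ to $x_i$ with $|v(z_i)|=r$. The point $z_i/t_i$ lies between $\ell$ and $x_i/t_i$, so it tends to $\ell$.

Pass to a further subsequence so that $w_i:=v(z_i)$ converges to a point $w$, with $|w|=r$. Since $z_i$ and $w_i$ lie in the same fiber,
$$
\frac{z_i-w_i}{t_i}\in\pi(w_i),\qquad\text{and in the limit}\qquad \ell\in\pi(w).
$$
Also $v(w_i)=w_i$, so $v(w)=w\neq0$ and $F_w\ne P$. Thus $F_w$ is another fiber that is parallel to $\ell$ and meets the neighborhood, a contradiction.

Hence $v(x_i)\to0$, and $\pi(x_i)=\pi(v(x_i))\to\pi(0)$.

(b) If $F_q$ is parallel to $\ell$, apply (a) to $x_i=q+i\ell\in F_q$. This gives $\operatorname{dist}(0,F_q)=0$, so $F_q=P$. ∎

In a locally skew fibration, the hypothesis of Theorem 1 holds for every $p$ and every unit vector $\ell\in\pi(p)$. Part (b) is then skewness, and part (a) gives continuity at infinity. **This proves the Main Theorem.**

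**Remark.** Harrison also observes that a skew fibration of an open neighborhood of one fiber must fill a truncated cone about each direction of that fiber. The same proof gives this.

Indeed, suppose that only an open set $\Omega\ni0$ is fibered, by complete $k$-planes. Choose a closed ball of radius $\rho$ about $0$ inside $\Omega$. By compactness, the union of the fibers meeting this ball is closed in $\mathbb R^n$. So the function equal to $\min(|v|,\rho)$ on $\Omega$ and to $\rho$ elsewhere is continuous on $\mathbb R^n$. Use it in place of $|v|$, with $r<\rho$. The proof shows that $x_i\in\Omega$ for large $i$ and that $v(x_i)\to0$.

## 3. Nondegenerate fibrations

Suppose that $\pi$ is $C^1$, and put $u=\pi(p)$. Identify the tangent space of the Grassmannian at $u$ with $\operatorname{Hom}(u,u^\perp)$. The fibration is *nondegenerate at $p$* if $d\pi_p(y)$ is injective for every nonzero $y\in u^\perp$. This is the condition of "transversality to the bad cone" in [H3].

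The next statement contains both [H3, Corollary 4.3] and [BG, Lemma 2].

**Corollary 2.** *If a fibration is nondegenerate at $p$, then both conclusions of Theorem 1 hold for every unit vector $\ell\in\pi(p)$. In particular, a fibration that is nondegenerate everywhere is skew and continuous at infinity.*

*Proof.* Take $p=0$. For $x$ near $0$, the plane $\pi(x)$ is the graph of a linear map $B(x)\colon u\to u^\perp$, with $B(0)=0$.

Write $x=a+b$ with $a\in u$ and $b\in u^\perp$. Then $F_x$ meets $u^\perp$ at $y=b-B(x)a$, which tends to $0$ with $x$. This fiber is parallel to $\ell$ exactly when $B(y)\ell=0$. But
$$
B(y)\ell=d\pi_0(y)\ell+o(|y|),
$$
and the linear map $y\mapsto d\pi_0(y)\ell$ is injective on $u^\perp$. So for small $y$, the equation $B(y)\ell=0$ forces $y=0$. This is the hypothesis of Theorem 1. ∎

## 4. Transverse subspaces and great sphere fibrations

As before, $v(x)$ denotes the point of $F_x$ nearest to the origin. We first need fibers that escape to infinity. In [H3] their existence can be read off from the contractibility of the base manifold, which is proved there with the homotopy exact sequence and Whitehead's theorem. Brouwer's fixed point theorem is enough.

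**Lemma 3.** *In any fibration, $v$ is unbounded.*

*Proof.* The image of $v$ is its fixed point set, so it is closed. If it is bounded, it contains a point $w$ of largest norm. We have $w\ne0$, since there is more than one fiber.

Let $N=\pi(w)^\perp$, and let $\operatorname{pr}$ be the orthogonal projection onto $N$. Then $w\in N$ and $F_w=\operatorname{pr}^{-1}(w)$. Consider the closed hemisphere
$$
H=\{e\in N:\ |e|=1,\ \langle e,w\rangle\ge0\}.
$$
For $e\in H$ we have $w+e\notin F_w$, so $v(w+e)\neq w$. Also $|v(w+e)|\le|w|$. Hence $g(e):=w-\operatorname{pr}v(w+e)$ satisfies
$$
\langle g(e),w\rangle=|w|^2-\langle v(w+e),w\rangle>0 .
$$
So $g/|g|$ maps $H$ continuously into itself. By Brouwer's theorem, $g(e)=\lambda e$ for some $e\in H$ and $\lambda>0$.

The affine space $\operatorname{pr}(F_{w+e})$ now contains both $w+e$ and $w-\lambda e$, so it contains $w$. Thus the distinct fibers $F_{w+e}$ and $F_w$ meet, a contradiction. ∎

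Identify $\mathbb R^n$ with $\mathbb R^n\times\{0\}\subset\mathbb R^{n+1}$. For a fiber $F$, put $\widehat F=\operatorname{span}(F\times\{1\})$. The plane $\widehat F_x=\pi(x)\oplus\mathbb R(x,1)$ depends continuously on $x$.

Let $M$ be the closure of the set of all $\widehat F$ in the compact Grassmannian of unoriented $(k+1)$-planes in $\mathbb R^{n+1}$. Call a member of $M$ a *limit plane* if it lies in $\mathbb R^n$. For any sequence of fibers $P_i$:

> $(*)$ If $\widehat P_i\to T$ and $(x,1)\in T$, then there are points $x_i\in P_i$ tending to $x$, and so $T=\widehat F_x$.

To see this, choose vectors in $\widehat P_i$ tending to $(x,1)$ and divide each by its last coordinate. It follows that every member of $M$ is either some $\widehat F$ or a limit plane.

The union of the members of $M$ is closed, because $M$ is compact. It contains every vector with nonzero last coordinate. Hence **the members of $M$ cover $\mathbb R^{n+1}$.**

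Following [H3], call a linear subspace $T\subset\mathbb R^n$ *transverse* if $T\cap\pi(x)=\{0\}$ for all $x$.

**Theorem 4.** *A skew fibration has at least one limit plane. A unit vector in $\mathbb R^n$ lies in a limit plane if and only if it is parallel to no fiber. In particular, there is a transverse subspace of dimension $k+1$* ([H3, Theorem 1.3]).

*Proof.* By Lemma 3 there are fibers $P_i$ with $\operatorname{dist}(0,P_i)\to\infty$. By $(*)$, any subsequential limit of $\widehat P_i$ is a limit plane.

A unit vector parallel to no fiber lies in no $\widehat F$. It therefore lies in a limit plane, since $M$ covers $\mathbb R^{n+1}$.

Conversely, let $\ell$ be parallel to $F_p$, and let $T=\lim\widehat P_i$ be any member of $M$ containing $\ell$. Choose $(a_i,s_i)\in\widehat P_i$ tending to $(\ell,0)$ with $s_i\ne0$; such vectors are dense in $\widehat P_i$. After passing to a subsequence, and negating $\ell$ and these vectors if necessary, we may assume $s_i>0$.

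The points $x_i=a_i/s_i\in P_i$ satisfy $|x_i|\to\infty$ and $x_i/|x_i|\to\ell$. By Theorem 1(a), $\operatorname{dist}(p,P_i)\to0$. Hence $T=\widehat F_p$, which is not a limit plane. ∎

Suppose that $n=2k+1$ and that $T$ is a transverse subspace of dimension $k+1$. Each fiber then meets $T$ in exactly one point $y$, and has the form
$$
F_y=\{\,t+y+B_T(y)t:\ t\in T^\perp\}
$$
for a linear map $B_T(y)\colon T^\perp\to T$.

**Corollary 5** ([H3, Corollary 1.4]). *Any two continuous (respectively smooth) skew fibrations of $\mathbb R^{2k+1}$ by $k$-planes are related by a fiber-preserving homeomorphism (respectively diffeomorphism).*

*Proof.* Take $T$ from Theorem 4. The map $(t,y)\mapsto t+y+B_T(y)t$ carries the product fibration of $T^\perp\times T$ to the given one. Its inverse is $x\mapsto(\operatorname{pr}_{T^\perp}x,\ F_x\cap T)$. Both maps are as regular as $\pi$. ∎

By Ovsienko and Tabachnikov [OT], such fibrations exist only for $k=1,3,7$. So each is equivalent to a centrally projected Hopf fibration.

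Say that a skew fibration *completes* if the great $k$-spheres $\widehat F\cap S^n$ are among the fibers of a continuous fiber bundle with total space $S^n$ whose fibers are all great $k$-spheres. Equivalently, it is the central projection of such a bundle.

The second part of the next theorem is [H3, Theorem 5.3]. A criterion like the first part is suggested for $(k,n)=(1,5)$ in [H3, §7.1].

**Theorem 6.** *A skew fibration of $\mathbb R^n$ completes if and only if any two distinct limit planes meet only in $0$. If the fibration is oriented, so is its completion.*

*For $n=2k+1$, the following are equivalent.*

1. *The fibration completes.*
2. *The set $L\subset S^{2k}$ of unit vectors parallel to fibers is the complement of a great $k$-sphere.*
3. *There is exactly one transverse subspace of dimension $k+1$.*
4. *For each transverse subspace $T$ of dimension $k+1$ and each nonzero $t\in T^\perp$, the map $y\mapsto B_T(y)t$ is onto $T$.*

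*Proof.* In a great sphere bundle, the span of the fiber through $z\in S^n$ depends continuously on $z$. So these spans form a compact set. If this set contains every $\widehat F$, it contains $M$. Distinct limit planes then meet only in $0$.

Conversely, suppose that distinct limit planes meet only in $0$. By skewness and Theorem 4, the same holds for any two distinct members of $M$. These members cover $\mathbb R^{n+1}$. Hence the map
$$
\{(T,z):\ T\in M,\ z\in T\cap S^n\}\longrightarrow S^n,\qquad (T,z)\mapsto z,
$$
is a continuous bijection of compact Hausdorff spaces, and so a homeomorphism. Its domain is the tautological sphere bundle over $M$. This is the required completion.

Since $S^n$ is simply connected, the map $z\mapsto T$ has two lifts to the oriented Grassmannian. Each is constant on the fibers, which are connected. If the original fibration is oriented, one lift agrees with its orientations on the connected upper hemisphere.

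Now let $n=2k+1$. Any two $(k+1)$-dimensional subspaces of $\mathbb R^{2k+1}$ share a line. So (1) holds if and only if there is exactly one limit plane.

If there is exactly one limit plane, Theorem 4 gives (2). A subspace is transverse exactly when its unit sphere misses $L$, so (2) implies (3). Limit planes exist and are transverse, so (3) implies that there is exactly one. Thus (1), (2) and (3) are equivalent.

Finally, let $T$ be any transverse subspace of dimension $k+1$; one exists by Theorem 4. The nonzero vectors of the planes $\pi(y)$ are the vectors $t+B_T(y)t$ with $t\ne0$. So the surjectivity in (4) says exactly that $L=S^{2k}\setminus T$. Since $T\cap S^{2k}$ is a great $k$-sphere missing $L$, this is equivalent to (2). ∎
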